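\documentclass[prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Universal Floating Phases in Weakly Driven Rydberg Ising Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of the van der Waals Rydberg chain at weak Rabi frequency $\Omega$, where the number of crystalline phases grows without bound. We prove that near any crystal of filling $p/q$ with $q\sim\Omega^{-1/4}$, and density bounded away from zero, the energy and the equation of state are asymptotically those of one universal transverse-field Ising model. Its parameters are explicit, and one of them is set by the inverse of $p$ modulo $q$. Combined with standard Luttinger liquid theory, this extends the quantitative phase diagram from a handful of lobes to the whole hierarchy. We obtain the shape of the high-order lobes, Luttinger parameters of order $\Omega^{1/2}$, and the total width $A\,\Omega^{5/4}$ of the floating phases, with a formula and an estimate for $A$.
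\end{abstract}

\maketitle

\paragraph{Introduction ---}
The competition between an interaction that prefers one period and a lattice that imposes another is a classic source of complex order~\cite{Bak}. Arrays of Rydberg atoms have brought its quantum version into the laboratory~\cite{Bernien,Keesling}, and an incommensurate floating phase has been observed in a two-leg array~\cite{Zhang}.

For the single chain, floating phases were predicted in Refs.~\cite{Weimer,Sela}. Rader and L\"auchli~\cite{Rader} located them with tensor networks, next to the crystals of filling $1/3$, $1/4$, $1/5$ and $2/5$. Later simulations resolved the transitions near the tips of the $1/3$ and $1/4$ lobes~\cite{Maceira} and measured the Luttinger parameter along selected lines~\cite{Liao}. These calculations treat a few short periods. As the drive is lowered, however, ever longer periods appear, and no fixed set of lobes describes the phase diagram.

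Here we show that this regime has a universal limit. We first derive the limit from the microscopic Hamiltonian, keeping the full interaction and bounding all errors. We then use it to find the extent of the crystals and of the floating phases.

\paragraph{Model and expected phases ---}
The Hamiltonian is $H=H_0+H_1$, with $V(r)=r^{-6}$ and
\begin{equation}
\begin{split}
H_0&=\sum_{j<l}V(l-j)\,n_jn_l-\Delta\sum_jn_j,\\
H_1&=-\frac{\Omega}{2}\sum_j\sigma^x_j .
\end{split}
\end{equation}
Particle-hole symmetry lets us restrict to fillings up to $1/2$. At $\Omega=0$ each reduced fraction $\rho=p/q$ is stable on a plateau in $\Delta$, and the plateaux fill the axis up to a set of measure zero~\cite{Hubbard,PU,BB}.

We need this classical result in a form that also describes excitations. Let
\begin{equation}
J(r)=V(r-1)-2V(r)+V(r+1),
\end{equation}
so that $J(r)=42\,r^{-8}[1+O(r^{-2})]$ and $V(d)=\sum_{r>d}(r-d)J(r)$. A pair at distance $d<r$ lies in $r-d$ windows of $r$ sites. The interaction is therefore the sum of $J(r)\binom N2$ over all windows, where $N$ counts the Rydberg atoms in the window.

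Define heights by $h_j-h_{j-1}=n_j$, put $k_r=\lfloor r\rho\rfloor$, and let $\theta\in[0,1]$ be the relative position of $\Delta$ on the plateau,
\begin{equation}
\Delta=\sum_{r\ge2}rk_rJ(r)-(1-\theta)\sum_{k\ge1}kq\,J(kq).
\label{eq:Delta}
\end{equation}
Completing squares gives $H_0=Le_0+W$ on $L$ sites, where $e_0$ is the classical energy density and
\begin{equation}
W=\sum_j\sum_{r\ge2}J(r)\,\psi_r(h_{j+r}-h_j-k_r).
\label{eq:W}
\end{equation}
Here $\psi_r(M)=M(M-1)/2$, with $(1-\theta)M$ added when $q$ divides $r$. Every term is non-negative, and $W$ vanishes on the crystals $h_j=\lfloor\rho j+z\rfloor$.

Next we use the cut-and-project picture familiar from quasicrystals. A point $P=(j,m)\in\mathbb Z^2$ is occupied, $\nu_P=1$, if $m\le h_j$, and empty otherwise. Its \emph{row} is $u_P=qm-pj$, and a crystal fills all rows up to some level. An \emph{inversion} is a pair consisting of an occupied point and an empty point in a lower row.

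Two columns at distance $r$ hold $M(M-1)/2$ inversions if $q$ does not divide $r$, with $M$ the argument of $\psi_r$. Otherwise they hold $|M|(|M|-1)/2$ inversions and $|M|$ unequal pairs within rows. Hence
\begin{equation}
W=\sum_{P\ne P'}\omega_{PP'}\,J(|j-j'|)\,\nu_P(1-\nu_{P'}).
\end{equation}
The weight $\omega_{PP'}$ is $1$ if $u_P>u_{P'}$ and $0$ if $u_P<u_{P'}$. Within a row it is $\theta$ if $P$ lies to the left of $P'$, and $1-\theta$ otherwise. Setting $J(0)=J(1)=\infty$ enforces $n_j\in\{0,1\}$.

In the coordinate $X=j/q$, row $u$ is the set $us+\mathbb Z$, where
\begin{equation}
s=q'/q,\qquad pq'\equiv-1 \pmod q,\qquad 0<q'<q .
\end{equation}
On this sheared lattice we define the universal model
\begin{equation}
H_*=\sum_{P\ne P'}\omega_{PP'}\frac{\nu_P(1-\nu_{P'})}{|X_P-X_{P'}|^{8}}-\tau\sum_P\sigma^x_P ,
\label{eq:Hstar}
\end{equation}
where $\sigma_P^x$ flips $\nu_P$ and infinite couplings are constraints. Let $\mathcal E(\tau,s,\theta)$ be its ground state energy per unit of $X$. With $d_k=\lfloor k/\rho\rfloor$, we set
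\begin{equation}
\begin{gathered}
\tau=\frac{t\,q^8}{42},\qquad t=\frac{\Omega^2}{4\varepsilon(1-\varepsilon)},\\
\varepsilon=\sum_{k\ge1}\left[d_k^{-5}-(d_k+1)^{-5}\right].
\end{gathered}
\label{eq:t}
\end{equation}
Finally, let $\phi_j=\sum_{l\ne j}V(|l-j|)n_l-\Delta$ be the local field, and let $e_2$ be the average of $1/(4|\phi_j|)$ over the crystal.

Our main result is the following. \emph{Let $q\to\infty$, with $\rho<1/2$ bounded away from zero and $\tau$ in a compact subset of $(0,\infty)$. Then, uniformly in $p$, $\tau$ and $\theta$, the ground state energy per site of the infinite Rydberg chain is}
\begin{equation}
e=e_0-e_2\Omega^2+\frac{42}{q^9}\left[\mathcal E(\tau,s,\theta)+o(1)\right].
\label{eq:main}
\end{equation}
The last term is of order $\Omega^{9/4}$ and contains all orders in $\tau$. The plateau has width $\simeq42\zeta(7)q^{-7}$, and $\partial_\Delta e_2$ is bounded on it. The Hellmann-Feynman theorem thus gives the equation of state
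\begin{equation}
\langle n\rangle=\frac pq-\frac{\partial_\theta\mathcal E}{\zeta(7)\,q^2}+o(q^{-2}),
\label{eq:eos}
\end{equation}
with both sides averaged over any fixed interval of $\theta$.

Effective hopping models are known for the $1/q$ crystals~\cite{Weimer} and for truncated interactions~\cite{Fendley,Sela}. The work closest to ours is that of Burnell \emph{et al.}~\cite{Burnell} on dipolar bosons. They expanded selected lobes in the hopping, argued that finitely many survive, and estimated from first-order boundaries that the liquid volume scales as $t^{2/5}$. Applied to $1/r^6$ with $t\propto\Omega^2$, their counting suggests the exponent $5/4$ found below. The dominant lobes have $\tau\sim1$, however, where a first-order treatment is uncontrolled. What is new here is the limit~\eqref{eq:Hstar}--\eqref{eq:eos}, which covers these lobes, and the universal shapes and amplitudes that follow from it.

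\paragraph{Method ---}
The couplings $J(r)$ extend to arbitrarily small energies, so no gap isolates a low-energy subspace. We instead bound all errors by $w=\langle W\rangle/L$. We work with translation invariant states on a ring with periodized interaction, and take $L\to\infty$ first. Constants $C$ depend only on the bounds on $\rho$ and $\tau$. Both $\Omega^2$ and $t$ are of order $q^{-8}$.

(i) \emph{Inversions are dilute.} Let $\lambda_j$ be the smallest $a$ such that the columns $j-a,\dots,j+a$ contain an inversion, capped at $q/4$. These columns contain at most one point of each row. At distances below $\lambda_j$ from $j$, the configuration therefore coincides with a crystal. Summing over positions and ranges of inversions gives, for $a<q/4$,
\begin{equation}
\mathrm{Prob}(\lambda_j\le a)\le\frac{(2a+1)\,w}{J(2a)}\le Ca^9w .
\label{eq:dilute}
\end{equation}
It follows that $\langle\lambda_j^{-10}\rangle\le C(w+q^{-10})$.

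Let $\ell=\lfloor1/\rho\rfloor\ge2$. Where there are no inversions, successive Rydberg atoms are $\ell$ or $\ell+1$ sites apart. Since $2\ell>\ell+1$, adding or removing one of them violates this rule. In a crystal this costs at least $\gamma=J(\ell+1)$. Sites beyond $\lambda_j$ change $\phi_j$ by $O(\lambda_j^{-5})$, so there is a constant $\lambda_0>2\ell+3$ such that
\begin{equation}
\lambda_j>\lambda_0\quad\Longrightarrow\quad(1-2n_j)\phi_j\ge\gamma/2 .
\label{eq:gap}
\end{equation}

(ii) \emph{Removing the drive.} We apply a Schrieffer-Wolff rotation~\cite{SW} with regularized denominators. Choose a smooth $f$ with $f(\phi)=1/\phi$ for $|\phi|\ge\gamma/2$, and let $S=\frac\Omega2\sum_jf(\phi_j)(\sigma_j^+-\sigma_j^-)$. Then
\begin{equation}
\begin{gathered}
e^{-S}He^S=H_0+H_r+\tfrac12[H_1+H_r,S]+O(\Omega^3L),\\
H_r=-\frac\Omega2\sum_j\left[1-\phi_jf(\phi_j)\right]\sigma^x_j .
\end{gathered}
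\label{eq:SW}
\end{equation}
By Taylor's formula, the remainder is bounded in norm by double commutators of $H_1$ or $H_r$ with $S$. Each term of these operators is a sum of pieces of range $a$ and norm $O(\Omega a^{-6})$. Counting overlaps costs at most a factor $Ca^2$ per piece, which is summable and gives the stated bound.

The field $\phi_j$ does not depend on $n_j$. By Eq.~\eqref{eq:gap}, a term of $H_r$ therefore connects only configurations that both have $\lambda_j\le\lambda_0$. Thus $|\langle H_r\rangle|\le C\Omega wL$.

(iii) \emph{Double flips.} The commutator in Eq.~\eqref{eq:SW} contains diagonal terms and flips of two sites $j,l$. The flips have amplitudes $O(\Omega^2|j-l|^{-6})$, because $f$ is smooth. If the amplitude of a flip $\eta\leftrightarrow\eta'$ is at most $\alpha(\eta)+\alpha(\eta')$, the Cauchy-Schwarz inequality bounds its expectation value by $2\langle\alpha^2\rangle^{1/2}$.

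The only double flip that respects the spacing rule is a hop by one site. Every other one has $\lambda_j\le\lambda_0$ or $\lambda_l\le\lambda_0$ in its initial or final configuration. Together these contribute at most $C\Omega^2\sqrt w$ per site.

A hop between $j$ and $j+1$ flips one point $P$ in column $j$, which we place at the origin. Let $\lambda$ be the smaller of the values of $\lambda_j$ before and after the hop. At distances below $\lambda$, all points in higher rows than $P$ must be empty and all points in lower rows occupied. The environment is thus unique: the other Rydberg atoms sit at $-d_k$ and $d_k+1$. They create the same potential $U=\sum_k[V(d_k)+V(d_k+1)]$ on sites $0$ and $1$.

Summation by parts in Eq.~\eqref{eq:Delta} gives
\begin{equation}
\Delta=\sum_k\left[(d_k+1)V(d_k)-d_kV(d_k+1)\right]+O(q^{-7}),
\nonumber
\end{equation}
so $\Delta-U=\varepsilon+O(q^{-7})$. The two intermediate states, with both sites empty or both excited, cost $\varepsilon$ and $1-\varepsilon$, up to $O(\lambda^{-5})$. The hopping amplitude is therefore $-t+O(\Omega^2\lambda^{-5})$, with $t$ from Eq.~\eqref{eq:t}. Replacing it by $-t$ costs at most $C\Omega^2(w+q^{-10})^{1/2}$ per site.

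(iv) \emph{Diagonal terms.} These equal $-\Omega^2/(4|\phi_j|)$ when $\lambda_j>\lambda_0$, and are $O(\Omega^2)$ otherwise. They are much larger than the last term of Eq.~\eqref{eq:main}, but we now show that they are almost linear in the heights.

In the crystal $h_j=\lfloor\rho j+z\rfloor$, raising $z$ by $1/q$ raises $h_j$ on one residue class modulo $q$. Label this class by $j\in(-q/2,q/2]$, and let $g_j$ be the resulting change of $1/(4|\phi_0|)$. Each affected Rydberg atom moves by one site, so $|g_j|\le C(1+|j|)^{-7}$. After $q$ steps the crystal is restored, so $\sum_jg_j=0$. Consequently
\begin{equation}
\frac1{4|\phi_0|}=e_2+\sum_jg_j\,(h_j-h_0-\rho j)
\label{eq:linear}
\end{equation}
on all $q$ crystals, since both sides have the same increments and the same average.

In an arbitrary configuration, the right side represents the diagonal term up to $O(\Omega^2\lambda^{-5})$, with $\lambda$ evaluated at the origin. Its expectation value is $e_2+O(|\langle n\rangle-\rho|)$. To bound the density, use $\psi_r(M)\ge M-1$ for $r=q+q'$ and $\psi_r(M)\ge-M$ for $r=2q-q'$. The fractional parts of $r\rho$ are $1-1/q$ and $1/q$, respectively, so
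\begin{equation}
|\langle n\rangle-\rho|\le q^{-2}+Cq^7w .
\end{equation}

Let $\kappa$ be the expectation value of $-t\sum_P\sigma_P^x$ per site. Steps (ii)--(iv) show that, in every translation invariant state,
\begin{equation}
\frac{\langle e^{-S}He^S\rangle}{L}=e_0-e_2\Omega^2+w+\kappa+O\!\left(\frac wq+\frac1{q^{10}}\right).
\label{eq:reduced}
\end{equation}

(v) \emph{The kinetic energy is small.} An upward flip with $\lambda>a$ must fill the lowest empty point within $a$ columns. A downward flip must empty the highest occupied one. A stretch of $a$ columns thus admits at most two such flips from any configuration, and they form an operator of norm at most $2t$.

If also $\lambda\le2a$, the initial or final configuration has an inversion within $3a$ columns of the center of the stretch. By Eq.~\eqref{eq:dilute} and Cauchy-Schwarz, these flips contribute at most $C(t/a)(a^9w)^{1/2}$ per site. We sum over $a=1,2,4,\dots$ up to $q/16$. Flips with $\lambda=1$ contribute at most $Ct\sqrt w$, and those beyond the last scale at most $Ct/q$. Hence
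\begin{equation}
|\kappa|\le Cq^{-9}\left[1+(q^9w)^{1/2}\right].
\label{eq:kin}
\end{equation}

The crystal has $w=\kappa=0$. Comparing with it, Eq.~\eqref{eq:kin} forces $w=O(q^{-9})$ for the minimizers of both Eq.~\eqref{eq:reduced} and $w+\kappa$. Therefore
\begin{equation}
e=e_0-e_2\Omega^2+\min(w+\kappa)+O(q^{-10}).
\label{eq:min}
\end{equation}

(vi) \emph{Short distances drop out.} It remains to replace $J(r)$ by $42r^{-8}$ for all $r\ge1$. The bounds \eqref{eq:dilute} and \eqref{eq:kin} hold for both sets of couplings. Fix $r_0$, and restrict a ground state of either model to a block of $B=q^7$ sites. Project onto configurations that have no inversion of range at most $r_0$, and no inversion within either end segment of $a=\lfloor q^{3/4}\rfloor$ sites. The discarded weight is at most $C(Br_0^8+a^9)w=O(q^{-2})$.

Since all terms of $W$ are non-negative, the projection raises the potential energy by at most a factor $1+O(q^{-2})$. The kinetic energy per site changes by $O(tq^{-2})$ through flips between discarded configurations. It changes by $O(t\sqrt w)$ through flips that create a short inversion. We also measure the end segments, which costs $O(ta/B)$ per site, and keep an outcome of lowest energy.

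Both ends are now pieces of the crystal. We can therefore repeat the block periodically, joining the copies by fewer than $q$ sites of crystal. Each joint costs at most
\begin{equation}
C\sum_{r>a}(q+r)\,r^2J(r)=O(q^{-11/4})=o(Bq^{-9}).
\nonumber
\end{equation}
The resulting state has an energy density within $o(q^{-9})$ of the minimum, and it has no inversion of range at most $r_0$. At larger ranges the two sets of couplings agree to relative accuracy $O(r_0^{-2})$. The two minima thus differ by $q^{-9}[O(r_0^{-2})+o(1)]$. Letting $q\to\infty$ and then $r_0\to\infty$ in Eq.~\eqref{eq:min} proves Eq.~\eqref{eq:main}.

\paragraph{Phase diagram at weak drive ---}
Equations \eqref{eq:main} and \eqref{eq:eos} involve no assumptions. To assign phases we now adopt the usual commensurate-incommensurate scenario~\cite{PT,Giamarchi}, as in Refs.~\cite{Weimer,Sela,Rader}, without proving it. In this scenario $H_*$ is a Luttinger liquid outside its lobes. Each lobe has Pokrovsky-Talapov sides and ends at a Kosterlitz-Thouless tip $\tau_c(s)$. These boundaries vary continuously with $s$ and under small irrelevant perturbations.

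The $p/q$ lobe then has the width $42q^{-7}G(\tau,s)$, where $G$ is the energy of two distant opposite steps in $H_*$. The filling enters only through $t$ and $s$. We expand $G$ in $\tau$ by the strong-coupling method~\cite{FM,Burnell}. Since $\theta$ is a chemical potential for steps and cancels in $G$, we set $\theta=1/2$.

A step in row $0$, occupied for $X\le0$, costs $\zeta(7)/2$ and gains $2\tau$ by hopping. Flipping $X=k+1$ or $X=-k$ in that row costs $Z_k=\sum_{i=1}^ki^{-8}$, compared with $Z=\zeta(8)$ in a flat state. The step can also move by two units, with amplitude $-\tau^2/Z_1$. At second order, row $0$ therefore contributes $-2\beta\tau^2$ per step, where
\begin{equation}
\beta=1-Z^{-1}+\sum_{k\ge1}\left(Z_k^{-1}-Z^{-1}\right)\approx0.0083 .
\nonumber
\end{equation}

For the other rows, define $T(X)=\sum_{i\ge0}|X+i|^{-8}$, $A_1=Z$ and $A_{u+1}=A_u+T(us)+T(1-us)$. A flip in row $u\ge1$ costs $A_u+T(1-X)$ above one step and $A_u+T(X)$ above the opposite step. In the two flat states it costs $A_u$ and $A_{u+1}$. Rows $u\le-1$ contribute equally by symmetry. Thus
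\begin{equation}
G=\zeta(7)-4\tau+G_2(s)\,\tau^2+O(\tau^3),
\label{eq:G}
\end{equation}
\begin{multline}
G_2=-4\beta+2\sum_{u\ge1}\sum_{X\in us+\mathbb Z}\Big[\frac1{A_u}+\frac1{A_{u+1}}\\
-\frac1{A_u+T(X)}-\frac1{A_u+T(1-X)}\Big].
\end{multline}
The sums converge rapidly, and give $G_2\approx1.98$, $2.09$ and $2.10$ at $s=0$, $1/4$ and $1/2$. To this order the lobe shape depends only weakly on $s$.

The tip can be located in two cases. At $s=1/2$ the couplings are $256,\,1,\,0.04,\dots$. Treating the first as a constraint and dropping those after the second gives the XXZ chain with anisotropy $1/(2\tau)$, so $\tau_c\approx1/2$. At $s=0$, dropping couplings of size $2^{-8}$ and below gives the quantum rotor chain, whose known transition lies at $\tau_c\approx0.44$~\cite{Rotor}. By Eq.~\eqref{eq:t}, the tip of the lobe is at
\begin{equation}
\Omega_c\simeq\sqrt{168\,\varepsilon(1-\varepsilon)\,\tau_c(s)}\;q^{-4}.
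\label{eq:tip}
\end{equation}
At low filling $\Delta\simeq7\zeta(6)\rho^6$ and $\varepsilon\simeq5\zeta(6)\rho^6$. In the coordinate $x=\Delta/\Omega$ of Ref.~\cite{Rader}, and for $p\gg1$, this becomes
\begin{equation}
x_c\simeq\sqrt{\frac{7\zeta(6)}{120\,\tau_c}}\;p^3q\approx0.35\,p^3q .
\end{equation}

As a rough check at small $q$, we use Eq.~\eqref{eq:tip} with $\tau_c=1/2$ and with $J(q)$ in place of $42q^{-8}$. This gives $x_c\approx17$, $70$ and $120$ for $2/5$, $3/7$ and $3/8$. It agrees with the cut at $x=24$ in Ref.~\cite{Rader}, where $2/5$ is the only plateau reported between $1/2$ and $1/3$.

A step carries $1/q$ of a Rydberg atom. The Luttinger parameter of the chain is therefore
\begin{equation}
K\simeq K_*(\tau,s,\theta)/q^2\propto\Omega^{1/2},
\end{equation}
where $K_*$ is that of the steps, equal to $1$ on the sides of the lobe and $2$ at its tip. Processes that change the number of Rydberg atoms have scaling dimension $1/(4K)$ and are irrelevant for $K<1/8$~\cite{Sela}. The high-order lobes are thus entirely surrounded by floating phase, with density correlations that decay as $r^{-2K}$.

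We can now add up all floating phases in a range of fillings. The classical staircase is complete, so their total width $F$ in $\Delta$ is the total width lost by the lobes,
\begin{equation}
F\simeq\sum_{p/q}42\,q^{-7}\left[\zeta(7)-G(\tau,s)\right].
\end{equation}
As $q\to\infty$, the pairs $(p/q,q'/q)$ with $p$ coprime to $q$ become uniformly distributed in the unit square~\cite{BeckKhan}. The sum therefore becomes an integral with measure $(6/\pi^2)\,q\,dq\,d\rho\,ds$. Changing variables from $q$ to $\tau$ gives
\begin{equation}
\begin{gathered}
F\simeq\frac{6\cdot42^{3/8}}{\pi^2}\,I\;\Omega^{5/4}\int\frac{d\rho}{[4\varepsilon(1-\varepsilon)]^{5/8}},\\
I=\frac18\int_0^1ds\int_0^\infty\frac{\zeta(7)-G(\tau,s)}{\tau^{13/8}}\,d\tau ,
\end{gathered}
\label{eq:F}
\end{equation}
with $G=0$ beyond the tip. The integral over $\tau$ converges at both ends. The regime covered by Eq.~\eqref{eq:main} thus accounts for all but an arbitrarily small fraction of $F$.

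The universal number $I$ is insensitive to the narrow tips. Truncating Eq.~\eqref{eq:G}, and setting $G=0$ beyond its first zero, gives $I\approx1.27$ at first order. At second order it gives $1.24$, for either $G_2=2.0$ or $2.1$. We therefore estimate $I\approx1.2$. Between neighboring main lobes $\varepsilon$ is constant to a few percent. Equation~\eqref{eq:F} then yields $F/\Omega^{5/4}\approx2$, $4$ and $6$ for fillings in $(1/3,1/2)$, $(1/4,1/3)$ and $(1/5,1/4)$. The same measure gives the number of surviving crystals,
\begin{equation}
\mathcal N\simeq\frac3{\pi^2}\int_0^1\tau_c^{1/4}\,ds\int\left(\frac{42}{t}\right)^{1/4}d\rho\;\propto\;\Omega^{-1/2}.
\end{equation}

The $1/2$ lobe is special, because $K\to1/4>1/8$ at its edge~\cite{Sela}. A disordered channel therefore separates it from the floating phase, as seen in Ref.~\cite{Rader}. Its width follows from a scaling estimate. Steps of density $n_s$ have kinetic energy $\sim tn_s^2$ and repulsion $\sim n_s^6$, and $K$ drops once the repulsion dominates~\cite{Dalmonte}. This happens at $n_s\sim t^{1/4}$, so the channel has width $t^{3/2}\propto\Omega^3$, which is negligible in Eq.~\eqref{eq:F}.

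\paragraph{Conclusion ---}
We have proved that, near its long-period crystals, the energy and equation of state of the weakly driven Rydberg chain reduce to those of the single model~\eqref{eq:Hstar}. Within Luttinger liquid theory, this fixes the asymptotic shape and number of the lobes and the total extent of the floating phases. We have not given a mathematical proof of gaplessness at fixed $\Omega$, and the $1/q$ lobes with $q\to\infty$~\cite{Weimer} lie outside our limit. No simulations were performed, and the values of $I$ and $\tau_c$ are estimates. A tensor network study of $H_*$ would sharpen them for all fillings at once.

\end{document}
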